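\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\frS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hb}{H_{\mathrm{bor}}}
\newcommand{\HBr}{H_{\mathrm{Br}}}
\newcommand{\ZBr}{\Z(p)_{\mathcal{B}r}}
\newcommand{\ZDR}{\Z(p)_{\mathcal{D}/\R}}
\newcommand{\ZDC}{\Z(p)_{\mathcal{D}/\C}}
\newcommand{\HD}[3]{H^{#1}_{\mathcal{D}/\R}(#3;\Z(#2))}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
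\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Signatures in integral Deligne cohomology]
{Signatures in the Integral Deligne Cohomology of Real Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dos Santos and Lima-Filho expressed the integral Deligne cohomology of a smooth projective real variety, in degree $2$ and weight $2$, as an extension of a group of signatures by a differential Picard--Witt group. We extend their sequence to all degrees and all positive weights, without projectivity. When the degree equals the weight, we determine exactly which signature groups occur in each dimension, and which extensions occur up to a direct summand contained in the kernel. The classification treats all weights simultaneously, both for projective and for arbitrary smooth varieties. In particular, the original sequence need not split.
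\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Deligne cohomology of a compact complex manifold is computed by the complex
\[
\ZDC\ :\ \Z(p)\to\cO\to\Omega^1\to\cdots\to\Omega^{p-1},\qquad \Z(p)=(2\pi i)^p\Z .
\]
In degree and weight $2$ it classifies line bundles with holomorphic connection, and gerbes take their place in the next weight; see \cite{EV,Bry}. Put $\frS=Gal(\C/\R)=\{1,\sigma\}$. For real varieties, dos Santos and Lima-Filho \cite{dSLF} defined groups $\HD npX$ whose topological part is the bigraded $\frS$-equivariant, or Bredon, cohomology $\HBr^{n,p}(X(\C))$. Their main theorem \cite[Theorem 5.10]{dSLF} is an exact sequence
\begin{equation}\label{eq:old}
0\to PW^\nabla(X)\to\HD22X\xrightarrow{\Psi}\aleph_{\mathrm{tor}}(X)\to0
\end{equation}
for smooth projective $X$. The group $PW^\nabla(X)$ classifies holomorphic line bundles $L$ with a holomorphic connection and a parallel Real trivialization of $L\otimes\overline{\sigma^*L}$ that is positive on $X(\R)$. The \emph{signature group} $\aleph_{\mathrm{tor}}(X)$ records the signs that torsion classes in $\HBr^{2,2}(X(\C))$ take on the set $S=\pi_0(X(\R))$. We write signs additively, so that it is a subspace of the ring $\F^S$.

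Three questions arise. What replaces \eqref{eq:old} in other bidegrees and for other varieties? Which signature groups occur? Which extensions occur?

Curves were treated in \cite{dSLF2}. For smooth manifolds with involution, Real line bundles with connection are classified in \cite{FQS}, and signs of Real gerbes at fixed points are studied in \cite{GT}. The work closest to the second question concerns the evaluation maps
\begin{equation}\label{eq:ev}
\Hb^j(X(\C);\F)\to\F^S\qquad\text{and}\qquad\Hb^j(X(\C);\Z(j))\to\F^S
\end{equation}
on Borel cohomology. Krasnov \cite{Kr} and van Hamel \cite{vH} proved that the first is onto for $j=d=\dim X$, and Benoist and Wittenberg \cite[Remark 1.6]{BW} gave a canonical section. Benoist and Lerbet \cite[Theorem 1.2]{BL} recently found a sufficient condition for the second to be onto for $j=d$. They also gave projective examples where it is not, and examples where the first is not onto for $j=d-1$. Our aim is to describe all possible signature groups, keeping track of the orders of the classes that produce them.

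We begin with the first question. On any real holomorphic manifold $M$ we write down a complex of holomorphic functions and forms, subject to one positivity condition. Its hypercohomology groups $PW^{n,p}(M)$ satisfy $PW^{2,2}=PW^\nabla$.
\smallskip

\noindent{\bf Theorem \ref{thm:les}.}\ {\it For every real holomorphic manifold $M$ and every $p\ge1$ there is a natural long exact sequence
\begin{multline*}
\cdots\to H^{n-p-1}(M^\frS;\F)\to PW^{n,p}(M)\\
\to\HD npM\xrightarrow{\Psi}H^{n-p}(M^\frS;\F)\to\cdots.
\end{multline*}}

Proposition \ref{prop:range} lists the bidegrees in which $\Psi$ is onto for all smooth proper varieties of a given dimension.

Now take $n=p$, and let $X$ be smooth and geometrically connected, with $S\neq\emptyset$. If $X$ is not proper, we require curvature forms to be logarithmic at infinity. Let $\aleph_{p,\infty}(X)\subset\F^S$ be the image of $\Psi$, so that \eqref{eq:old} becomes the case $p=2$ of
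\begin{equation}\label{eq:new}
0\to PW^p(X)\to\HD ppX\xrightarrow{\Psi}\aleph_{p,\infty}(X)\to0 .
\end{equation}
Let $\aleph_{p,k}(X)$ be the image of the classes killed by $2^k$. These subspaces determine the extension \eqref{eq:new}, up to a direct summand contained in the kernel (Proposition \ref{prop:ext}). Order the set
\[
\Lambda=\{(p,k)\mid p\ge1,\ 1\le k\le\infty\}
\]
lexicographically, and put
\begin{equation}\label{eq:star}
(p,k)*(q,l)=\begin{cases}(p+q-1,\,1)&\text{if }k=l=1,\\(p+q,\,\min(k,l))&\text{otherwise.}\end{cases}
\end{equation}
Our main result answers the other two questions.
\smallskip

\noindent{\bf Theorem \ref{thm:main}.}\ {\it Fix $d\ge1$ and a finite set $S\ne\emptyset$. A family $(A_\lambda)_{\lambda\in\Lambda}$ of subspaces of $\F^S$ equals $(\aleph_\lambda(X))$ for some smooth geometrically connected real variety $X$ of dimension $d$ if and only if it is increasing and
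\[
A_\lambda\cdot A_\mu\subset A_{\lambda*\mu},\qquad A_{1,k}=\F\cdot1\ \ (k<\infty),\qquad A_{d+1,1}=\F^S .
\]
One can take $X$ projective if and only if, in addition, $A_{p,\infty}=\bigcup_{k<\infty}A_{p,k}$ for all $p$.}
\smallskip

In a single weight this has the following consequence, which applies in particular to \eqref{eq:old}.
\smallskip

\noindent{\bf Corollary \ref{cor:one}.}\ {\it If $2\le p\le d$, every subspace of $\F^S$ containing $1$ is the signature group in weight $p$ of a smooth projective $d$-fold. The sequence \eqref{eq:new} splits for all smooth projective $d$-folds if and only if $p=1$ or $p>d$.}
\smallskip

Example \ref{ex:surface} is a surface for which \eqref{eq:old} reads $0\to\Z/2\to\Z/4\oplus\Z/2\to(\Z/2)^2\to0$. The case $k=1$ of the theorem describes all possible sequences of images of the first map in \eqref{eq:ev}; see Corollary \ref{cor:mod2}. We do not classify the direct summand mentioned above, nor the images of $\Psi$ for $n>p$.

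Section \ref{sec:sheaves} identifies the real Deligne complex with a truncation of its Borel version. Section \ref{sec:seq} constructs the long exact sequence. Section \ref{sec:diag} studies the case $n=p$ and states the classification. Appendix \ref{app:NL} proves a Noether--Lefschetz statement, needed only for non-proper varieties. Appendix \ref{app:proof} constructs the varieties required by Theorem \ref{thm:main}.

\section{Equivariant sheaves and the Deligne complex}\label{sec:sheaves}

\subsection{Borel and Bredon cohomology}

Throughout, $M$ denotes a second countable complex manifold of pure dimension with an anti-holomorphic involution $\sigma$; this is what we mean by a \emph{real holomorphic manifold}. Let $\pi\colon M\to M/\frS$ be the quotient and $\iota\colon M^\frS\to M/\frS$ the inclusion. Sheaves on the site $M_{eq}$ of invariant open sets are sheaves on $M/\frS$. We sheafify all presheaves, and write $t_{\le p}$, $t_{\ge p}$ for the canonical truncations.

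Let $\BB$ be the derived functor of $\mathcal F\mapsto(\pi_*\mathcal F)^\frS$ on equivariant sheaves. If $s$ is the involution of $\pi_*\mathcal F$, then $\BB(\mathcal F)$ is the total complex of
\begin{equation}\label{eq:periodic}
\pi_*\mathcal F\xrightarrow{1-s}\pi_*\mathcal F\xrightarrow{1+s}\pi_*\mathcal F\xrightarrow{1-s}\cdots,
\end{equation}
and its hypercohomology is $\Hb^*(M;\mathcal F)$.

Let $\ve$ generate $H^1(\frS;\Z(1))$. We use the same letter for its reduction, so that $H^*(\frS;\F)=\F[\ve]$. For $p,k\ge1$ the Bockstein is an isomorphism
\begin{equation}\label{eq:point}
H^{p-1}(\frS;\Z/2^k(p))\xrightarrow{\ \sim\ }H^p(\frS;\Z(p))=\F\cdot\ve^p .
\end{equation}
In \eqref{eq:periodic}, the generator on the left is represented by the element of order $2$ of $\Z/2^k$.

Write $c(u)=\overline{\sigma^*u}$ for functions and forms, and let $\cE^*$ be the complex of $c$-invariant smooth complex forms. We use the following facts from \cite[\S2 and Appendix A]{dSLF}, for $p\geq 1$.
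\begin{enumerate}[(B1)]
\item There is a complex $\ZBr$ on $\frS$-manifolds whose hypercohomology is naturally isomorphic to integral Bredon cohomology $\HBr^{*,p}$.
\item There is a morphism $\tau_p\colon\ZBr\to\cE^*$ inducing the forgetful map to cohomology with complex coefficients.
\item $\HBr^{n,p}(pt)=0$ unless $0\le n\le p$. The map $\HBr^{n,p}(-)\to\Hb^n(-;\Z(p))$ is an isomorphism for $n\le p$.
\end{enumerate}
The real Deligne complex is
\[
\ZDR=\operatorname{Cone}\bigl(\ZBr\oplus F^p\cE^*\to\cE^*\bigr)[-1].
\]
We denote its hypercohomology by $\HD npM$, whether or not $M$ is compact, and its projection to $\ZBr$ by $\varrho$.

\subsection{Truncation}

The first isomorphism below is the sheaf form of (B3), a known topological analogue of the Beilinson--Lichtenbaum theorem; compare \cite{HV}. We give $\ZDC$ the involution $c$.

\begin{lemma}\label{lem:trunc}
For $p\ge1$ there are natural isomorphisms in the derived category
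\[
\ZBr\simeq t_{\le p}\BB(\Z(p)),\qquad\ZDR\simeq t_{\le p}\BB(\ZDC),
\]
under which $\varrho$ is induced by the projection $\ZDC\to\Z(p)$.
\end{lemma}

\begin{proof}
By (B1), (B3) and homotopy invariance, the cohomology sheaves of $\ZBr$ lie in degrees $0,\dots,p$. We may therefore replace it by $t_{\ge0}\ZBr$, through which $\tau_p$ factors.

For each of the complexes $K$ under consideration, let $K^e$ be the equivariant complex $V\mapsto K(V\sqcup\overline V)$ on $M$, where $\sigma$ exchanges the two copies. The equivariant map $M\sqcup\overline M\to M$ gives a morphism
\[
\eta\colon K\to(\pi_*K^e)^\frS\to\BB(K^e).
\]
It is natural in $K$ and in the manifold, and it is a quasi-isomorphism where the action is free.

For $K=\cE^*$ or $F^p\cE^*$, the complex $K^e$ is the complex of all smooth forms, or its $F^p$. Here $\eta$ is a quasi-isomorphism because $2$ is invertible.

For $K=\ZBr$, (B1) and (B2) show that $K^e$ has cohomology only in degree $0$, which $\tau_p$ identifies with $\Z(p)$. On the stalk at a fixed point, $\eta$ induces its value $\HBr^{n,p}(pt)\to H^n(\frS;\Z(p))$ on a point. For $n\le p$, neither side changes under pull-back to an antipodal sphere of large dimension, by (B3). The action on that sphere is free, so the map is bijective. Thus the cone of $\eta$ has cohomology only in degrees $>p$.

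It follows that the cone of $\ZDR\to\BB(\ZDC)$ also lies in degrees $>p$. On the other hand $\cE^*/F^p\cE^*$ has cohomology only in degrees $<p$, so $\ZDR$ lies in degrees $\le p$. This proves both assertions.
\end{proof}

In particular, the top cohomology sheaf of $\ZBr$ is $\iota_*\F$, in degree $p$. Projection onto it defines the \emph{signature map}
\[
\aleph\colon\HBr^{n,p}(M)\to H^{n-p}(M^\frS;\F).
\]
Equivalently, $\aleph(u)$ is the coefficient of $\ve^p$ in the image of $u$ in $\Hb^*(M^\frS;\F)=H^*(M^\frS;\F)[\ve]$, since reduction modulo $2$ is bijective on $H^p(\frS;\Z(p))$. For $n=p$ it is evaluation at fixed points. For $n=p=2$ it is the map of \cite[\S5.1]{dSLF}.

\section{The signature sequence}\label{sec:seq}

\subsection{Picard--Witt complexes}

Let
\[
\cL_p=\bigl(\cO^\times\xrightarrow{\dd\log}\Omega^1\to\cdots\to\Omega^{p-1}\bigr),
\]
in degrees $0,\dots,p-1$. We use additive notation for operators on it. Dividing by $(2\pi i)^{p-1}$, and then exponentiating functions, gives a quasi-isomorphism $\ZDC\to\cL_p[-1]$. It is equivariant when $\cL_p$ carries the involution $(-1)^{p-1}c$.

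By \eqref{eq:periodic}, $\cK_p:=\BB(\cL_p)$ is the total complex of
\[
\cK^{a,b}=\pi_*\cL_p^b\quad(a\ge0),\qquad D=\bigl(1+(-1)^{a+p}c\bigr)+(-1)^a\dd ,
\]
where the first term of $D$ raises $a$ and the second raises $b$. The component $f\in\cK^{p-1,0}$ of a $(p-1)$-cocycle is a holomorphic unit with $c(f)=f$. It is therefore real and nowhere zero on $M^\frS$.

\begin{definition}
The \emph{Picard--Witt complex} of weight $p$ is
\[
\cP_p=\bigl(\cK_p^0\to\cdots\to\cK_p^{p-2}\to\mathcal Z_+^{p-1}\bigr),
\]
where $\mathcal Z^{p-1}_+$ is the sheaf of $(p-1)$-cocycles with $f>0$ on $M^\frS$. We put $PW^{n,p}(M)=\mathbb H^{n-1}(M_{eq};\cP_p)$.
\end{definition}

\begin{example}
\begin{enumerate}[i.]
\item $\cP_1$ is the sheaf of Real holomorphic units that are positive on $M^\frS$.
\item In $\cP_2$, the sheaf $\mathcal Z^1_+$ consists of the pairs $(\psi,f)$ with $f$ Real and positive and $\psi+c\psi=\dd f/f$. The differential is $g\mapsto(\dd g/g,\ g\cdot c(g))$. Thus $\cP_2=t_{\le1}\cP^*$ for the complex $\cP^*$ of \cite[Proposition 5.8]{dSLF}, and $PW^{2,2}=PW^\nabla$.
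\item In $\cP_3$, the sheaf $\mathcal Z^2_+$ consists of the triples $(\beta,\psi,f)$ with $f$ Real and positive, $\beta-c\beta=\dd\psi$ and $\psi+c\psi=-\dd f/f$. In a \v Cech cocycle for $PW^{3,3}$, the terms with $a=0$ describe a holomorphic gerbe with connective structure and curving. Those with $a=1$ give an equivalence with its conjugate, and those with $a=2$ trivialize the square of this equivalence. Positivity says that the resulting class in $Br(\R)=\R^\times/\R_{>0}$ vanishes at each real point.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:les}
For every real holomorphic manifold $M$ and every $p\ge1$ there is a natural long exact sequence
\begin{multline*}
\cdots\to H^{n-p-1}(M^\frS;\F)\to PW^{n,p}(M)\\
\to\HD npM\xrightarrow{\Psi}H^{n-p}(M^\frS;\F)\to\cdots,
\end{multline*}
with $\Psi=\aleph\circ\varrho$. If $M=X(\C)$ with $X$ smooth and proper, and $n<2p$, then the image of $\Psi$ is $\aleph\bigl(\HBr^{n,p}(M)_{\mathrm{tor}}\bigr)$.
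\end{theorem}

\begin{proof}
The component $f$ of a coboundary has the form $g\cdot c(g)$, which is positive on $M^\frS$. The constant $-1\in\cK^{p-1,0}$ is a cocycle. Hence the sign of $f$ gives an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to\cP_p\to t_{\le p-1}\cK_p\xrightarrow{\operatorname{sgn}}\iota_*\F[1-p]\to0 .
\end{equation}
The middle term is $\ZDR[1]$ by Lemma \ref{lem:trunc}. Taking hypercohomology gives the long exact sequence.

Both $\operatorname{sgn}[-1]$ and $\aleph\circ\varrho$ map a complex in degrees $\le p$ to a sheaf in degree $p$. They are thus determined by their effect on the stalks of $\mathcal H^p$, and by naturality we may compare them when $M$ is a point. Then $\mathcal H^p$ is $\R^\times$ if $p=1$ and $\R^\times/\R_{>0}$ if $p\ge2$. Both maps to $\F$ are onto, the second because $H^p(\frS;\C)=0$. There is only one such surjection.

By the exact sequence of the cone, the image of $\varrho$ consists of the Bredon classes whose complex class lies in $F^pH^n(M;\C)$. For smooth proper $X$ and $n<2p$ we have $F^p\cap\overline{F^p}=0$, so this complex class vanishes. The kernel of $\HBr^{n,p}(M)\to H^n(M;\Z(p))$ is killed by $2$, by the transfer. Hence the image of $\varrho$ is the torsion subgroup.
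\end{proof}

For $n=p=2$ and $X$ projective, this is \eqref{eq:old}.

\subsection{The range of surjectivity}

From now on $E$ is the real elliptic curve $\C/(\Z+i\Z)$, and $S^{1,1}$ is the circle with a reflection. Thus $E(\C)=\R/\Z\times S^{1,1}$. Part (i) below lifts the section of \cite[Remark 1.6]{BW} to Deligne cohomology.

\begin{proposition}\label{prop:range}
Let $d,p\ge1$ and $p\le n\le p+d$.
\begin{enumerate}[i.]
\item If $p>d$, then for every $M$ of dimension $d$ there is a canonical splitting
\[
\HD npM\cong PW^{n,p}(M)\oplus H^{n-p}(M^\frS;\F).
\]
\item If $(n,p)=(2d,d)$, then $\Psi$ is onto for every smooth proper $d$-fold.
\item In all other cases, $\Psi$ is not onto for $E^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $j\colon M^\frS\to M$ be the inclusion. The equivariant mod $2$ Thom class is a morphism $j_*\F[-d]\to\F$. Since $\BB(j_*\F)=\bigoplus_{a\ge0}\iota_*\F[-a]$, the summand $a=p-1-d$ gives
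\[
\iota_*\F[1-p]\to\BB(\F)\to\cK_p ,
\]
where the last map comes from $\F=\{\pm1\}\subset\cO^\times$. The composite factors uniquely through $t_{\le p-1}\cK_p$. The normal space at a fixed point is a sum of $d$ sign representations, with Euler class $\ve^d$. So on stalks the generator goes to $\ve^{p-1}$, and then to the cocycle $-1\in\cK^{p-1,0}$. This splits \eqref{eq:ses} in the derived category.

(ii) The Thom class of a real point $x$ lies in $\HBr^{2d,d}$ and restricts to $\ve^d[x]$ on the real locus. It lifts to Deligne cohomology because $F^dH^{2d}=H^{2d}$. The classes $[x]$ span $H^d(M^\frS;\F)$.

(iii) For any $\frS$-space $Z$, the suspension isomorphism gives
\[
\Hb^n(Z\times S^{1,1};\Z(p))=\Hb^n(Z;\Z(p))\oplus\Hb^{n-1}(Z;\Z(p-1)).
\]
The difference of the restrictions to the two fixed points of $S^{1,1}$ is $\ve$ times the second component. Now $E^d(\R)$ consists of $2^d$ copies of $Z=(\R/\Z)^d$. By iteration, the alternating sum of the restrictions of $u\in\HBr^{n,p}(E^d(\C))$ to these copies is $\ve^dw$, where $w\in\Hb^{n-d}(Z;\Z(p-d))$ depends linearly on $u$.

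Reduce modulo $2$ and take the coefficient of $\ve^p$. If $p<d$, we find that the $2^d$ components of $\aleph(u)$ have sum zero. If $p=d$, their sum is the reduction of the image of $w$ in the torsion-free group $H^{n-d}(Z;\Z)$, so it is zero when $u$ is torsion. In this case $n<2p$, and Theorem \ref{thm:les} finishes the proof.
\end{proof}

\section{The groups $\HD ppX$}\label{sec:diag}

In this section $X$ is a smooth geometrically connected real variety of dimension $d\ge1$, and $S=\pi_0(X(\R))$ is non-empty. Topological cohomology of $X$ means that of $X(\C)$.

\subsection{The signature filtration}

The \emph{curvature} of an element of $\HD pp{X(\C)}$ is its image in $\mathbb H^p(F^p\cE^*)$, an invariant closed holomorphic $p$-form. Call a holomorphic form \emph{logarithmic} if it has logarithmic poles along the boundary of a normal crossing compactification. By \cite[\S3.2]{De}, this notion does not depend on the compactification, and the logarithmic $p$-forms map isomorphically onto $F^pH^p(X;\C)$.

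\begin{definition}
Let $\HD ppX\subset\HD pp{X(\C)}$ be the subgroup of classes with logarithmic curvature, and let $PW^p(X)$ be its intersection with $PW^{p,p}(X(\C))$. The \emph{signature filtration} of $X$ consists of the following subspaces of $\F^S$:
\[
\aleph_{p,k}(X)=\Psi\bigl(\HD ppX[2^k]\bigr),\qquad\aleph_{p,\infty}(X)=\Psi\bigl(\HD ppX\bigr).
\]
\end{definition}

The logarithmic condition is the usual one in Deligne--Beilinson cohomology \cite{EV}. It is empty for proper $X$, and it holds for all torsion classes. Theorem \ref{thm:les} gives the exact sequence \eqref{eq:new}.

Call an element of $\Hb^p(X;\Z(p))=\HBr^{p,p}(X(\C))$ a \emph{Hodge class} if its complex class lies in $F^p$. These form a finitely generated group $\operatorname{Hdg}^p(X)$. The logarithmic form representing a Hodge class is unique, hence invariant. The cone sequence therefore gives an exact sequence
\begin{equation}\label{eq:hdg}
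H^{p-1}(X;\C)^\frS\to\HD ppX\xrightarrow{\varrho}\operatorname{Hdg}^p(X)\to0 .
\end{equation}

\begin{lemma}\label{lem:top}
The space $\aleph_{p,\infty}(X)$ is the image of $\operatorname{Hdg}^p(X)$ under evaluation at real points. For finite $k$, the space $\aleph_{p,k}(X)$ is the image of $\Hb^p(X;\Z(p))[2^k]$, and also that of $\Hb^{p-1}(X;\Z/2^k(p))$.
\end{lemma}

\begin{proof}
The kernel of $\varrho$ in \eqref{eq:hdg} is divisible, so $\varrho$ has a section. Torsion classes are Hodge classes, and the first two descriptions follow. The last follows from the Bockstein sequence and \eqref{eq:point}.
\end{proof}

Recall the well-ordered set $\Lambda$ and the operation \eqref{eq:star}. Assign to $(p,k)$ the degree $p-1$ if $k=1$, and $p$ otherwise. Then $*$ adds degrees and takes the minimum of the second entries, so it is commutative and associative. Also $\lambda*\mu\ge\max(\lambda,\mu)$.

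\begin{definition}
A family $(A_\lambda)_{\lambda\in\Lambda}$ of subspaces of the ring $\F^S$ is \emph{$d$-admissible} if:
\begin{enumerate}[({A}1)]
\item $A_\lambda\subset A_\mu$ whenever $\lambda\le\mu$;
\item $A_\lambda\cdot A_\mu\subset A_{\lambda*\mu}$ for all $\lambda,\mu$;
\item $A_{1,k}=\F\cdot1$ for all finite $k$;
\item $A_{d+1,1}=\F^S$.
\end{enumerate}
It is \emph{of torsion type} if $A_{p,\infty}=\bigcup_{k<\infty}A_{p,k}$ for every $p$.
\end{definition}

\begin{proposition}\label{prop:nec}
The signature filtration of $X$ is $d$-admissible. It is of torsion type if $X$ is proper.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:top}. Multiplication by the $2$-torsion class $\ve$ gives $\aleph_{p,\infty}\subset\aleph_{p+1,1}$, and (A1) follows.

Evaluation at a point is multiplicative. A product of Hodge classes is a Hodge class, and it is killed by any integer that kills one factor. This proves (A2) unless $k=l=1$. In that case, multiply mod $2$ classes of degrees $p-1$ and $q-1$.

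Classes of degree $0$ are constant, which gives (A3). Proposition \ref{prop:range}(i) gives (A4). Finally, Hodge classes on a proper variety are torsion, and classes of odd order have zero signature.
\end{proof}

\subsection{The extension}

Fix $p$. Put $a_1=\dim\aleph_{p,1}$, and for $1<k\le\infty$ let $a_k$ be the codimension of $\bigcup_{l<k}\aleph_{p,l}$ in $\aleph_{p,k}$.

\begin{proposition}\label{prop:ext}
There is a decomposition
\[
\HD ppX\cong P\oplus\bigoplus_{k<\infty}(\Z/2^k)^{a_k}\oplus\Z^{a_\infty}
\]
in which $\Psi$ vanishes on $P$ and is reduction modulo $2$ on the other summands, for a suitable basis of $\aleph_{p,\infty}(X)$. The sequence \eqref{eq:new} splits if and only if $\aleph_{p,1}(X)=\aleph_{p,\infty}(X)$.
\end{proposition}

\begin{proof}
Write $H=\HD ppX$. Choose a basis $(f_j)$ of $\aleph_{p,\infty}$ containing a basis of each $\aleph_{p,k}$, and let $k_j$ be the least $k$ with $f_j\in\aleph_{p,k}$. Let $\phi_j\colon H\to\Z/2$ be the coordinates of $\Psi$.

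If $k_j$ is finite, then $\phi_j$ kills $H[2^{k_j-1}]$. So $2^{k_j-1}h\mapsto\phi_j(h)/2$ is a well-defined homomorphism $2^{k_j-1}H\to\Q/\Z$. Any extension of it to $H$ takes values in $2^{-k_j}\Z/\Z\cong\Z/2^{k_j}$ and lifts $\phi_j$. Together these lifts form a map $\chi'\colon H\to C=\bigoplus_{k_j<\infty}\Z/2^{k_j}$.

The $\phi_j$ with $k_j=\infty$ kill all torsion and all divisible elements. By \eqref{eq:hdg} they factor through a free quotient of $H$ of finite rank $m$. Since $GL_m(\Z)\to GL_m(\F)$ is onto, they lift to a surjection $\chi''\colon H\to\Z^{a_\infty}$.

Lifting each $f_j$ with $k_j<\infty$ to $H[2^{k_j}]$ defines $s\colon C\to H$. Then $\chi''s=0$, and $\chi's$ is the identity modulo $2$, hence an automorphism of $C$. So $(\chi',\chi'')$ is a split surjection, and we take $P$ to be its kernel. The last assertion holds because a section of $\Psi$ must take values in $H[2]$, which is an $\F$-vector space.
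\end{proof}

\subsection{The classification}

The relations of Proposition \ref{prop:nec} are the only ones.

\begin{theorem}\label{thm:main}
Fix $d\ge1$, a finite set $S\ne\emptyset$ and a family $(A_\lambda)_{\lambda\in\Lambda}$ of subspaces of $\F^S$. There is a smooth geometrically connected real variety $X$ of dimension $d$, with a bijection $\pi_0(X(\R))\cong S$ under which $\aleph_\lambda(X)=A_\lambda$ for all $\lambda$, if and only if the family is $d$-admissible. There is a projective such $X$ if and only if the family is $d$-admissible and of torsion type.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:nec}. Sufficiency is proved in Appendix \ref{app:proof}.
\end{proof}

\begin{corollary}\label{cor:one}
Let $2\le p\le d$. Every chain of subspaces $A_1\subset A_2\subset\cdots\subset\F^S$ with $1\in A_1$ equals $(\aleph_{p,k}(X))_{k<\infty}$ for some smooth projective $d$-fold $X$. In particular, every subspace containing $1$ is a signature group in weight $p$.

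For arbitrary $p,d\ge1$, the sequence \eqref{eq:new} splits for all smooth projective $d$-folds if and only if $p=1$ or $p>d$.
\end{corollary}

\begin{proof}
Put $A_{p,k}=A_k$ and $A_{p,\infty}=\bigcup A_k$. Take the constants in weights $<p$ and all of $\F^S$ in weights $>p$. Condition (A2) holds because $\lambda*\mu\ge\max(\lambda,\mu)$, and because two indices of weight $\ge p$ have a product of weight $\ge2p-1>p$. So Theorem \ref{thm:main} applies. Taking $A_1\ne A_2$ gives a non-split sequence. For $p=1$ or $p>d$, the sequence splits by Propositions \ref{prop:nec} and \ref{prop:ext}.
\end{proof}

\begin{corollary}\label{cor:mod2}
Subspaces $B_j\subset\F^S$, $j\ge0$, are the images of the groups $\Hb^j(X;\F)$ for some smooth projective geometrically connected $d$-fold $X$ if and only if
\[
\F\cdot1=B_0\subset B_1\subset\cdots\subset B_d=B_{d+1}=\cdots=\F^S,\qquad B_a\cdot B_b\subset B_{a+b}.
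\]
\end{corollary}

\begin{proof}
These images are the spaces $\aleph_{j+1,1}(X)$, which gives necessity. For sufficiency, apply Theorem \ref{thm:main} to $A_{p,k}=B_{p-1}$.
\end{proof}

\appendix

\section{Hodge classes on open complete intersections}\label{app:NL}

The argument in this appendix is the infinitesimal Noether--Lefschetz method of \cite{CGGH}. Asakura and Saito \cite{AS} applied that method to open complete intersections in projective space. We need an arbitrary ambient variety, so we give a proof.

Let $Y$ be a smooth connected complex projective variety of dimension $d+r$, with $d,r\ge1$. Let $D$ be a simple normal crossing divisor and $U=Y\setminus D$. Let $L$ be a sufficiently high power of a given ample line bundle, and $V=H^0(Y,L)$. Let $B\subset V^r$ be the dense Zariski open set of those $b$ whose zero scheme $Z_b$ is smooth of dimension $d$ and transverse to the strata of $D$. Put $X_b=Z_b\cap U$.

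\begin{proposition}\label{prop:NL}
For $b$ outside a countable union of nowhere dense, locally closed analytic subsets of $B$, every class in $H^d(X_b;\Q(d))\cap F^d$ is the restriction of a class in $H^d(U;\C)$.
\end{proposition}

\begin{proof}
In this proof, $\Omega_Y^a$ and $\Omega_Z^a$ denote forms with logarithmic poles along $D$, and $T_Z$ is dual to $\Omega_Z^1$. The symbols $K_Y$ and $K_Z$ denote the ordinary canonical bundles.

Cover $B$ by countably many balls. On each ball, the locus where a given flat section of $H^d(X_b;\Q(d))$ lies in $F^d$ is analytic. Remove all those loci that are not the whole ball. Fix a remaining point $b$, put $Z=Z_b$, and let $\alpha\in H^0(Z,\Omega^d_Z)$ represent a class as in the statement. This class stays in $F^d$ under parallel transport.

Let $\cN=L^{\oplus r}|_Z$, and let $\kappa\in H^1(Z,T_Z\otimes\cN^\vee)$ be the class of
\[
0\to\cN^\vee\to\Omega^1_Y|_Z\to\Omega_Z^1\to0 .
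\]
The Kodaira--Spencer class of $h\in V^r$ is $\pm\kappa(h)$. The Gauss--Manin connection acts on the graded pieces of the Hodge filtration by contraction with this class \cite[\S1.4]{Ka}. Therefore
\begin{equation}\label{eq:KS}
\kappa(h)\lrcorner\,\alpha=0\quad\text{in }H^1(Z,\Omega_Z^{d-1}),\qquad\text{for all }h\in V^r .
\end{equation}

Consider the exact sequence
\begin{equation}\label{eq:koszul}
0\to\Sym^d\cN^\vee\to\Sym^{d-1}\cN^\vee\otimes\Omega_Y^1|_Z\to\cdots\to\Omega_Y^d|_Z\to\Omega_Z^d\to0 .
\end{equation}
Its extension class is the $d$-th exterior power of $\kappa\colon\Omega^1_Z\to\cN^\vee[1]$. Hence the iterated coboundary $\delta\alpha\in H^d(Z,\Sym^d\cN^\vee)$ equals $\kappa^d\lrcorner\,\alpha$ up to a non-zero constant. Contraction with $h$ is a derivation of $\Sym^*\cN^\vee$, and it sends $\kappa^d$ to $d\,\kappa^{d-1}\kappa(h)$. By \eqref{eq:KS} it kills $\delta\alpha$. By Serre duality, $\delta\alpha$ is thus a linear form that vanishes on the image of
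\[
V^r\otimes H^0(Z,K_Z\otimes\Sym^{d-1}\cN)\to H^0(Z,K_Z\otimes\Sym^d\cN).
\]
This map is onto. Indeed, its target is a sum of copies of $H^0(Z,K_Y\otimes L^{r+d})$. That space is a quotient of $H^0(Y,K_Y\otimes L^{r+d})$, by the Koszul resolution of $\cO_Z$ and Serre vanishing. Moreover,
\[
V\otimes H^0(Y,K_Y\otimes L^{r+d-1})\to H^0(Y,K_Y\otimes L^{r+d})
\]
is onto, by Serre vanishing for the ideal of the diagonal in $Y\times Y$. So $\delta\alpha=0$.

Serre duality and vanishing give $H^m(Y,\Omega_Y^a\otimes L^{-j})=0$ for $m<d+r$, all $a$ and all $j\ge1$. By the Koszul resolution, $H^m(Z,\Omega^a_Y\otimes L^{-j})=0$ for $m<d$ and $j\ge1$, and $H^0(Y,\Omega_Y^d)\to H^0(Z,\Omega^d_Y|_Z)$ is onto. The vanishing on $Z$ shows that all the coboundaries of \eqref{eq:koszul} making up $\delta$, after the first, are injective. So the first one kills $\alpha$. Hence $\alpha$ lifts to $H^0(Z,\Omega_Y^d|_Z)$, and then to a logarithmic form on $Y$. Such a form is closed and gives the required class.
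\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

We first construct, for each index $\lambda\geq(1,\infty)$, a variety with two real points that are first separated at $\lambda$. We then take a product of such varieties and cut it down to dimension $d$. To control the product we need information at the level of chains.

\subsection{Marked complexes}

Let $R=\Z_{(2)}$. We work in the derived category of $R[\frS]$-modules, and $\otimes$ is the derived tensor product over $R$. A \emph{marked complex} is a pair $(C,v)$, where $v\colon R\to C$ is a morphism. Write $(C,v)\preceq(C',v')$ if some morphism $C\to C'$ carries $v$ to $v'$. This relation is transitive and compatible with tensor products.

Define
\[
N_{p,k}=\Z/2^k(p)[p-1]\quad(k<\infty),\qquad N_{p,\infty}=R(p)[p].
\]
By \eqref{eq:point}, $\operatorname{Hom}(R,N_\lambda)=\F$. We mark $N_\lambda$ by the non-zero element.

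For a real variety $U$, let $C(U)$ be the singular chain complex of $U(\C)$ with coefficients in $R$. A real point $x$ gives a morphism $x\colon R\to C(U)$, which depends only on its component in $U(\R)$. The group $\operatorname{Hom}(C(U),N_{p,k})$ is $\Hb^{p-1}(U;\Z/2^k(p))$ for finite $k$, and $\Hb^p(U;R(p))$ for $k=\infty$. By Lemma \ref{lem:top}, every element of $\aleph_\lambda(U)$ therefore has the form
\begin{equation}\label{eq:rep}
x\longmapsto u\circ x\qquad\text{for some }u\colon C(U)\to N_\lambda .
\end{equation}

\begin{lemma}\label{lem:marked}
\begin{enumerate}[i.]
\item If $N_\lambda\preceq N_\mu$, then $\lambda\le\mu$.
\item $N_{\lambda*\mu}\preceq N_\lambda\otimes N_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=(p,k)$ and $\mu=(q,l)$.

(i) Suppose $\mu<\lambda$. Negative Ext groups vanish, so there is no non-zero morphism $N_\lambda\to N_\mu$, except possibly in two cases. The first is $q=p-1$, $l=\infty$, $k<\infty$. A morphism is then a homomorphism $\Z/2^k\to R$, hence zero. The second is $q=p$, $l<k<\infty$. A homomorphism $\Z/2^k\to\Z/2^l$ kills the element of order $2$, so it kills the marking.

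(ii) Multiplication by $\ve$ commutes with the Bockstein \eqref{eq:point}. Hence $N_{p,k}\otimes N_{1,\infty}\cong N_{p+1,k}$ as marked complexes. This settles the cases where $k$ or $l$ is infinite. It reduces the others to $p=q=1$ and, by symmetry, $k\le l$.

If $k=l=1$, tensor the identity of $N_{1,1}$ with its marking. If $l\ge2$, resolve the second factor by $R(1)\xrightarrow{2^l}R(1)$. Since $2^l$ kills $\Z/2^k$, we obtain
\[
N_{1,k}\otimes N_{1,l}\cong\Z/2^k\oplus N_{2,k}.
\]
The first component of the marking is $2^{k-1}2^{l-1}=0\in\Z/2^k$. The projection to the second summand is induced by the Bockstein $N_{1,l}\to N_{1,\infty}$, so it preserves markings. The inclusion of $N_{2,k}$ therefore preserves markings too.
\end{proof}

\subsection{Separating two real points}

Fix $d\ge1$. Call a variety \emph{almost complete} if it is a dense open subset of a projective variety, with complement empty or of codimension $>d$. This property is stable under products.

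\begin{definition}
A \emph{block of type $\lambda$} is a smooth geometrically connected quasi-projective real variety $U$, with points $x,y\in U(\R)$, such that:
\begin{enumerate}[(a)]
\item some element of $\aleph_\lambda(U)$ takes different values at $x$ and $y$;
\item $N_\lambda\preceq(C(U),\,y-x)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:blocks}
There is a block of each type $(p,k)\ge(1,\infty)$. It can be chosen almost complete if $k$ is finite.
\end{lemma}

Step 2 below uses the Godeaux--Serre approximation of a classifying space; see \cite{To}. The quotient in Step 3 is in the spirit of the generalized Kummer construction of \cite{CH}.

\begin{proof}
\noindent{\bf Step 1: type $(1,\infty)$.} Take $(\mathbb G_m,1,-1)$. The coordinate $t$ has logarithmic curvature, and its sign separates the two points. The space $\C^\times$ deformation retracts equivariantly onto $S^{1,1}$, whose reduced chain complex is $R(1)[1]$. The difference of the two points is non-zero there by (a), so (b) holds.

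Since $S^{1,1}$ is an equivariant retract of $E(\C)$, the triple $(E,0,i/2)$ also satisfies (b) for $\lambda=(1,\infty)$. Its two points are separated by a class in $\Hb^1(E;\Z(1))$, although not by a Hodge class.
\smallskip

\noindent{\bf Step 2: type $(2,k)$, with $k$ finite.} Let $\Gamma\cong\Z/2^k$ be the group of rotations of $\R^2$ of order dividing $2^k$. It acts on the projective space of lines in $(\R^2)^{d+1}\oplus\R^{d+1}$, where the last summand is trivial. Every eigenspace of a non-trivial element has codimension $>d$. If $P^\circ$ is the open subvariety on which $\Gamma$ acts freely, then $U=P^\circ/\Gamma$ is thus smooth and almost complete.

Embed $\C^2\setminus0$ in $P^\circ(\C)$ by using the first copy of $\R^2$ and setting one invariant coordinate equal to $1$. Fix a unit vector $e\in\R^2$. On the closed unit disc of $\R^2$ define
\[
a(w)=w+i(1-|w|)e\ \in\ \C^2\setminus0 .
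\]
Then $\overline{a(w)}=-a(-w)$, and $a(w)=w$ on the boundary. Let $K$ be the disc with its boundary circle divided by $\Gamma$, and with involution $w\mapsto-w$. Since $-1\in\Gamma$, the map $a$ induces an equivariant map $K\to U(\C)$. Let $x$ and $y$ be the images of the fixed points $[e]$ and $[0]$ of $K$.

The cover $P^\circ\to U$ has a class in $\Hb^1(U;\Z/2^k)$. Conjugation acts trivially on the fibre over $x$, and by $-1\in\Gamma$ on the fibre over $y$. This proves (a).

The reduced homology of $K$ is $\Z/2^k$, in degree $1$. The action on it is trivial, because the image of the boundary circle is fixed pointwise and generates it. So the reduced chain complex of $K$ is $\Z/2^k[1]=N_{2,k}$. The morphism $[0]-[e]$ is non-zero by (a), and so it is the marking. This proves (b).
\smallskip

\noindent{\bf Step 3: from $(p,k)$ to $(p+1,k)$.} Let $(U_1,x_1,y_1)$ be a block of type $(p,k)$. Let $(U_2,x_2,y_2)$ be $(E,0,i/2)$ if $k$ is finite, and $(\mathbb G_m,1,-1)$ otherwise. Let $g$ act on
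\[
W=U_1^3\times U_2^3\times E
\]
by cyclic permutation of the factors in each cube, and by translation by $1/3$ on $E$. This is a free action of $\Z/3$. Let $q\colon W\to U$ be the quotient. Then $U$ is smooth and geometrically connected. If $U_1$ and $U_2$ are almost complete, so is $U$, because $g$ extends to the product of their compactifications. Put $z_j=(y_j,x_j,x_j)$ and
\[
y=q(z_1,z_2,0),\qquad x=q(z_1,gz_2,0).
\]

To prove (a), choose classes $u_1\in\Hb^p(U_1;\Z(p))$ and $u_2\in\Hb^1(U_2;\Z(1))$ separating the given points. Take $u_1$ killed by $2^k$ if $k$ is finite, and take both to be Hodge classes if $k=\infty$. After adding powers of $\ve$, we may assume that $u_j$ vanishes at $x_j$. Let $\mathrm{pr}\colon W\to U_1\times U_2$ take the first coordinate in each cube, and form the transfer
\[
u=q_*\,\mathrm{pr}^*(u_1\times u_2)\in\Hb^{p+1}(U;\Z(p+1)).
\]
For finite $k$ it is killed by $2^k$. For $k=\infty$ it is a Hodge class, because $q^*u$ is one and $q^*$ is injective and strict for $F$ on complex cohomology. Its value at $x$ or $y$ is the sum of the values at the three real points of the fibre. The first coordinate of $g^az_j$ is $y_j$ only for $a=0$. So $u$ has value $1$ at $y$ and $0$ at $x$.

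To prove (b), note that $0$, $1/3$ and $2/3$ lie in one component of $E(\R)$. Hence the morphism $q(g^az_1,g^bz_2,0)\colon R\to C(U)$ depends only on $b-a\in\Z/3$. Call it $r_{b-a}$, so that $y=r_0$ and $x=r_1$. For each $a$, a coordinate inclusion $U_j\to U_j^3$ sends $y_j-x_j$ to $g^az_j-(x_j,x_j,x_j)$. Taking linear combinations, we get
\[
(C(U_j),\,y_j-x_j)\preceq\Bigl(C(U_j^3),\ \sum_an_a\,g^az_j\Bigr)\qquad\text{whenever }\sum_an_a=0 .
\]
The Eilenberg--Zilber map followed by $q$ sends
\[
\Bigl(3z_1-\sum_ag^az_1\Bigr)\otimes(z_2-gz_2)\otimes[0]\ \longmapsto\ 3(r_0-r_1)-\sum_a(r_{-a}-r_{1-a})=3(y-x).
\]
Since $3$ is invertible in $R$, it follows that
\[
N_{p+1,k}\cong N_{p,k}\otimes N_{1,\infty}\preceq\bigotimes_{j=1,2}(C(U_j),\,y_j-x_j)\preceq(C(U),\,y-x).
\]
Induction on $p$ completes the proof.
\end{proof}

\subsection{Cutting down to dimension $d$}

We use the following Lefschetz theorem \cite[Part II, \S1.2]{GM}. If $U$ is a smooth connected locally closed subvariety of complex projective space, of dimension $d+r$, and $H$ is a general linear subspace of codimension $r$, then the pair $(U,U\cap H)$ is $d$-connected.

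\begin{lemma}\label{lem:cut}
Let $U$ be a smooth geometrically connected quasi-projective real variety of dimension $>d$, and let $S\subset U(\R)$ be finite and non-empty. There is a smooth geometrically connected subvariety $X\subset U$ of dimension $d$ such that:
\begin{enumerate}[i.]
\item $X(\R)$ is a disjoint union of $d$-spheres indexed by $S$, and the sphere indexed by $s$ lies in the component of $U(\R)$ containing $s$;
\item for $p\le d$ and all $k\le\infty$, the space $\aleph_{p,k}(X)$ is the restriction of $\aleph_{p,k}(U)$ to $S$.
\end{enumerate}
If $U$ is almost complete, then $X$ can be taken projective.
\end{lemma}

\begin{proof}
Write $\dim U=d+r$, and choose a real projective compactification $Y\subset\PP^m$. If $U$ is almost complete, take $\dim(Y\setminus U)<r$. Otherwise take $Y$ smooth, with simple normal crossing boundary.

Choose disjoint coordinate balls $\{|z|<3\}$ in $U(\R)$, centred at the points of $S$. There is a smooth map $\phi\colon\PP^m(\R)\to\R^r$ that equals
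\[
(|z|^2-1,\ z_2,\dots,z_r)
\]
on each $\{|z|\le2\}$, and whose first component is positive on the rest of $Y(\R)$. Its zeros on $Y(\R)$ form one $d$-sphere in each ball, cut out transversally. As $Y(\R)$ is compact, the same holds for any map that is $C^1$-close to $\phi$.

The functions $t_at_b/\sum t_j^2$ embed $\PP^m(\R)$ in a Euclidean space. By the Weierstrass theorem, $\phi$ can thus be $C^1$-approximated by maps $b/(\sum t_j^2)^e$, where $b$ is an $r$-tuple of real forms of degree $2e$. We can enlarge $e$ at will, by multiplying $b$ by $\sum t_j^2$. So for $L=\cO_Y(2e)$ with $e$ large, a non-empty open set of real $b\in H^0(Y,L)^r$ has real zero locus as in (i).

A nowhere dense complex analytic subset of the parameter space meets the real parameters in a set of measure zero. We may therefore choose such a $b$ to which Bertini's theorem and the Lefschetz theorem apply. In the almost complete case we also arrange that its zero scheme misses $Y\setminus U$. In the other case we arrange that Proposition \ref{prop:NL} applies. Let $X$ be the zero scheme of $b$ in $U$. It is smooth and geometrically connected, and it is projective in the almost complete case.

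The pair $(U(\C),X(\C))$ is $d$-connected. The spectral sequence of the Borel construction gives, for every $\frS$-module $A$,
\begin{equation}\label{eq:rel}
\Hb^j(U,X;A)=0\ \ (j\le d),\qquad\Hb^{d+1}(U,X;A)=H^{d+1}(U,X;A)^\frS .
\end{equation}
So $\Hb^{p-1}(U;\Z/2^k(p))\to\Hb^{p-1}(X;\Z/2^k(p))$ is bijective for $p\le d$. By Lemma \ref{lem:top}, this proves (ii) for finite $k$.

Let $k=\infty$. Hodge classes restrict to Hodge classes, which gives one inclusion. If $X$ is projective, the other follows from the case of finite $k$, since the filtration of $X$ is of torsion type. In the remaining case let $u\in\operatorname{Hdg}^p(X)$. The obstruction to extending $u$ to $U$ lies in $\Hb^{p+1}(U,X;\Z(p))$, which is zero for $p<d$. For $p=d$, this group embeds in $H^{d+1}(U,X;\C)$, by \eqref{eq:rel} and the vanishing of $H_d(U,X;\Z)$. The obstruction vanishes there by Proposition \ref{prop:NL}. So $u$ extends. The extension is a Hodge class, since $H^p(U;\C)\to H^p(X;\C)$ is injective and strict for $F$.
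\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(A_\lambda)$ be $d$-admissible. Choose a basis $1,f_1,\dots,f_m$ of $\F^S$ containing a basis of every $A_\lambda$. Let $\lambda_j$ be the least index with $f_j\in A_{\lambda_j}$. By (A3), $\lambda_j\ge(1,\infty)$, so there are blocks $(U_j,x_j,y_j)$ of type $\lambda_j$. If the family is of torsion type, every $\lambda_j$ has finite second entry, and we take the blocks almost complete. Put
\[
U=\PP^{d+1}\times U_1\times\cdots\times U_m .
\]
Embed $S$ in $U(\R)$ as follows. The coordinate of $s$ in $U_j$ is $x_j$ if $f_j(s)=0$, and $y_j$ if $f_j(s)=1$. The coordinates in $\PP^{d+1}(\R)$ are distinct and otherwise arbitrary. We claim that
\begin{equation}\label{eq:claim}
\aleph_\lambda(U)|_S=A_\lambda\qquad\text{for all }\lambda .
\end{equation}

The left side contains $1$. If $\lambda_j\le\lambda$, it contains $f_j$, by property (a) of $U_j$ and pull-back. It therefore contains $A_\lambda$.

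Conversely, represent an element of $\aleph_\lambda(U)$ by $u\colon C(U)\to N_\lambda$ as in \eqref{eq:rep}. The Eilenberg--Zilber equivalence is natural, hence equivariant. It identifies $C(U)$ with $C(\PP^{d+1})\otimes\bigotimes_jC(U_j)$. All real points of $\PP^{d+1}$ define the same morphism $o$. Viewing $f_j(s)$ as the integer $0$ or $1$, the morphism defined by $s$ is
\[
o\otimes\bigotimes_j\bigl(x_j+f_j(s)(y_j-x_j)\bigr)=\sum_{J\subset\{1,\dots,m\}}f_J(s)\,w_J .
\]
Here $f_J=\prod_{j\in J}f_j$, and $w_J$ is the tensor product of $o$, of the $y_j-x_j$ for $j\in J$, and of the $x_j$ for $j\notin J$. Thus our element restricts to the function $\sum_J(u\circ w_J)f_J$ on $S$.

Suppose that $J\ne\emptyset$ and $u\circ w_J\ne0$. Let $\lambda_J$ be the $*$-product of the $\lambda_j$ for $j\in J$. Lemma \ref{lem:marked}(ii) and property (b) give
\[
N_{\lambda_J}\preceq\bigotimes_{j\in J}N_{\lambda_j}\preceq\bigotimes_{j\in J}(C(U_j),\,y_j-x_j)\preceq(C(U),w_J)\preceq N_\lambda ,
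\]
where the last morphism is $u$. By Lemma \ref{lem:marked}(i), $\lambda_J\le\lambda$. By (A2) and (A1), $f_J\in A_{\lambda_J}\subset A_\lambda$. Also $f_\emptyset=1\in A_\lambda$. This proves \eqref{eq:claim}.

Now let $X\subset U$ be given by Lemma \ref{lem:cut}. It has dimension $d$, its real components are indexed by $S$, and it is projective if the family is of torsion type. In weights $p\le d$ we have $\aleph_{p,k}(X)=A_{p,k}$ by \eqref{eq:claim}. In weights $p>d$ both sides are $\F^S$, by admissibility and Proposition \ref{prop:nec}.
\end{proof}

\begin{example}\label{ex:surface}
Take $d=2$, and apply Lemma \ref{lem:cut} to the block $U=P^\circ/\Gamma$ of type $(2,2)$, with $S=\{x,y\}$. We obtain a projective surface $X$ whose real locus consists of two spheres. The space $P^\circ(\C)$ is simply connected, and $\Gamma=\Z/4$ commutes with conjugation. By the Lefschetz theorem, $H^1(X;\C)=0$ and the Borel construction of $X(\C)$ has fundamental group $\Z/4\times\frS$. By \eqref{eq:hdg}, $\HD22X$ is the torsion subgroup of $\Hb^2(X;\Z(2))$, which is $\Z/4\oplus\Z/2$. The signature is onto, by property (a). So \eqref{eq:old} is the non-split sequence
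\[
0\to\Z/2\to\Z/4\oplus\Z/2\to(\Z/2)^2\to0 .
\]
\end{example}

\end{document}
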